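\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor,hyperref}
\usepackage[noabbrev,capitalise]{cleveref}

\newtheorem{mainthm}{Theorem}
\crefname{mainthm}{Theorem}{Theorems}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dfn}[1]{\textcolor{violet}{\emph{#1}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\cone}{\mathrm{Span}_{\geq0}}
\newcommand{\conv}{\mathrm{Conv}}
\newcommand{\dep}{\mathrm{dp}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{Weak Separation of Biclosed Sets in Arbitrary Rank}
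\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every biclosed set of positive roots of a rank $3$ Coxeter group is weakly separated from its complement by a hyperplane. This fails in rank $4$. We prove a separation theorem for all irreducible indefinite Coxeter groups of finite rank: a biclosed set is weakly separated either by a hyperplane supporting the set of limit roots or by a unique \emph{cap}, an open set of limit roots that behaves like a half-space under reflections. In rank $3$ the caps are arcs, and we recover the known theorem. For hyperbolic simplex groups of finite covolume they are uniform domains. In particular, for tetrahedral groups the separating line of rank $3$ is replaced by a quasicircle.
\end{abstract}

\maketitle

\section*{Introduction}

Let $W$ be a Coxeter group with positive roots $\Phi^+$. A set of roots is \dfn{closed} if it contains each root in the nonnegative span of any two of its members. A subset $R\subseteq\Phi^+$ is \dfn{biclosed} if both $R$ and $B=\Phi^+\setminus R$ are closed. The finite biclosed sets are the inversion sets, so the containment order on biclosed sets enlarges the weak order. This is Dyer's \dfn{extended weak order}, which he conjectured to be a lattice \cite{Dyer19}.

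The basic examples of biclosed sets come from half-spaces. The kernel of a nonzero functional $f$ is a \dfn{weakly separating hyperplane} for $R$ if $f\geq0$ on $R$ and $f\leq0$ on $B$. The set $R$ is \dfn{weakly separable} if $\cone R\cap\cone B=\{0\}$. Barkley, Defant, Hersh, McCammond, McConville, and Speyer proved that every biclosed set for the universal Coxeter group $U_3$ is weakly separable \cite{U3}, and they later extended this to all groups of rank $3$ \cite{Rank3}. Dyer's conjecture for these groups follows. In higher rank, biclosed sets need not be weakly separable \cite[Example~6.13]{BS}, and we will see in \cref{sec:linear} that they need not even have a weakly separating hyperplane. In this article, we find a form of the separation theorem that holds in every rank.

A biclosed set of a reducible group is a union of biclosed sets of the factors, and the affine case is classified in \cite{BS}. We therefore assume that $W$ is irreducible, of finite rank $n$, and \dfn{indefinite} (neither finite nor affine). Rescale the positive roots to have coordinate sum $1$. Their accumulation points are the \dfn{limit roots}, which form a compact set $E$ on which $W$ acts. Let $E_R$ and $E_B$ be the sets of accumulation points of $R$ and $B$, so that $E=E_R\cup E_B$.

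A set $X$ \dfn{leans toward} a root $\beta$ if $s_\beta x\in X$ whenever $x\in X$ and $\ip x\beta<0$. For example, the half-space $\{f>0\}$ leans toward $\beta$ if $f(\beta)\geq0$. A \dfn{cap} is a subset $\Omega\subseteq E$, other than $\varnothing$ and $E$, that is the interior of its closure in $E$ and that leans toward $\beta$ or $-\beta$ for each root $\beta$. It leans toward both exactly when $s_\beta\Omega=\Omega$; let $\Phi_\Omega$ be the set of such roots. We say that $\Omega$ \dfn{weakly separates} $R$ if it leans toward every root in $R\cup-B$. The roots in $\Phi_\Omega$ play the role of the roots lying on a separating hyperplane.

\begin{mainthm}\label{thm:main}
Let $W$ be an irreducible indefinite Coxeter group of finite rank, and let $R$ be a biclosed set. Then $E_R\cap E_B$ is nowhere dense in $E$, and exactly one of the following holds.
\begin{enumerate}
\item The set $R$ has a weakly separating hyperplane with $E$ on one closed side.
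\item The set $R$ is weakly separated by a cap $\Omega$. This cap is unique: $\Omega=E\setminus E_B$ and $\overline\Omega=E_R$.
\end{enumerate}
Conversely, for each cap $\Omega$, the map $R\mapsto R\cap\Phi_\Omega$ is a bijection from the biclosed sets weakly separated by $\Omega$ to the biclosed subsets of $\Phi_\Omega^+$.
\end{mainthm}

The last assertion extends the parametrization of biclosed sets in \cite[Section~7]{U3}. Our other two results describe the shape of a cap. The first shows that \cref{thm:main} contains the theorems of \cite{U3,Rank3} for indefinite groups.

\begin{mainthm}\label{thm:connected}
For every cap $\Omega$, the isotropic points of $\conv(\overline\Omega)$ form a connected set. If the bilinear form has signature $(n-1,1)$, then $\overline\Omega$ and $E\setminus\Omega$ are connected. In particular, when $n=3$, every cap is an arc and every biclosed set is weakly separable.
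\end{mainthm}

The direct analogues of $U_3$ in higher rank are the groups generated by the reflections in the facets of a hyperbolic simplex of finite volume. There are $32$ of them in rank $4$, and the list ends in rank $10$, where it includes the Weyl group of $E_{10}$ \cite[Section~6.9]{Humphreys}. For these groups $E$ is the sphere at infinity.

\begin{mainthm}\label{thm:quasi}
Let $W$ be the reflection group of a simplex of finite volume in $\HH^d$, where $d\geq3$. Every cap is a uniform domain, with a constant depending only on $W$. If $d=3$, then every cap is a quasidisk, so $E_R\cap E_B$ is a quasicircle whenever $R$ is weakly separated by a cap.
\end{mainthm}

These quasicircles need not be round (\cref{prop:example}). We do not determine whether the boundary of a cap is a topological sphere when $d\geq4$, and we do not address the lattice conjecture in rank greater than $3$.

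Here is an outline of the proof of \cref{thm:main}. As in \cite{U3,Rank3}, we color $R$ red and $B$ blue and study the induced coloring of $E$. The arguments in those articles rely on planarity, but one part of the snake construction from \cite{U3} works in any rank. We use it to build \emph{traps}, which are finite sets of roots whose color, when constant, spreads to an open subset of $E$. To find a monochromatic trap, we move the base chamber across red walls. This sorts the red roots toward the simple roots, where only one can leave at each step. It follows that the coloring becomes almost invariant under $W$. Such a coloring has room for only polynomially many bicolored traps, whereas exponentially many traps are available. The leaning condition itself is borrowed from the polarization method in symmetrization theory \cite{BT}.

The first two sections are preparatory: \cref{sec:roots} concerns limit roots, and \cref{sec:ascending} concerns paths that cross only red walls. Traps are built in \cref{sec:traps}, and the counting argument is in \cref{sec:coloring}. We prove \cref{thm:main} in \cref{sec:caps}, \cref{thm:connected} in \cref{sec:connected}, and \cref{thm:quasi} in \cref{sec:simplex}. Finally, \cref{sec:linear} shows that hyperplanes alone do not suffice.

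\section{Roots and Limit Roots}\label{sec:roots}

Let $S$ be the set of Coxeter generators. We use the standard representation $V$, with basis $\{\alpha_s\}_{s\in S}$ and form $\ip{\alpha_s}{\alpha_t}=-\cos(\pi/m_{st})$. Since $W$ is irreducible and indefinite, $n\geq3$. The \dfn{height} of a vector $v$ is the sum of its coordinates, and $\wh v$ is the multiple of $v$ of height $1$. For $J\subseteq S$, we write $W_J$ and $\Phi_J$ for the standard parabolic subgroup and its roots.

We call the elements of $W$ \dfn{chambers} and view them as vertices of the right Cayley graph. Each root $\beta$ defines a half-space $D(\beta)=\{w\in W:w^{-1}\beta\in\Phi^-\}$, which contains every geodesic between two of its members. The step from $w$ to $ws$ enters $D(w\alpha_s)$; we say that it \dfn{crosses} the root $w\alpha_s$. Thus $\Inv(w)=\{\beta\in\Phi^+:w\in D(\beta)\}$. We use the following standard facts.

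\begin{enumerate}
\item[(R1)] Finitely many positive roots have height below any given bound \cite{HLR}. Each nonzero coordinate of a positive root is at least $1$ \cite{Brink}.
\item[(R2)] The \dfn{depth} $\dep(\gamma)$ of $\gamma\in\Phi^+$ is the least length of an element making $\gamma$ negative. If $\gamma\neq\alpha_s$, then $\dep(s\gamma)-\dep(\gamma)$ is $1$, $0$, or $-1$ according as $\ip\gamma{\alpha_s}$ is negative, zero, or positive \cite{BH}. We set $\dep(-\gamma)=\dep(\gamma)$.
\item[(R3)] The roots in the plane spanned by two roots form the root system of a dihedral group \cite{Dyer19}. The roots of an infinite dihedral reflection subgroup can be listed as $\pm\theta_j$ for $j\in\ZZ$. Here the $\theta_j$ lie in angular order in an open half-plane, $\theta_j$ is positive exactly when $j\geq1$, and $s_{\theta_j}\theta_i=-\theta_{2j-i}$. The half-spaces $D(\theta_j)$ decrease with $j$.
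\item[(R4)] Two positive roots satisfy $\ip\beta\gamma\leq-1$ if and only if $D(\beta)\cap D(\gamma)=\varnothing$ \cite{BH}. We then call them \dfn{divergent}. Consequently, for each root $\theta$, all but finitely many positive roots $\rho$ with $\ip\rho\theta\geq1$ satisfy $D(\rho)\subseteq D(\theta)$.
\item[(R5)] A finite biclosed set is an inversion set \cite[Lemma~4.1]{Dyer19}. The same is true within a reflection subgroup.
\end{enumerate}

By \cite[Section~2]{DHR}, the set $E$ spans $V$, and its points satisfy $\ip\xi\xi=0$ and $\ip\xi\eta\leq0$. The action of $W$ on $E$ is the linear action followed by rescaling, which we leave implicit. Let $\cK$ be the set of vectors $v$ with nonnegative coordinates such that $\ip v{\alpha_s}\leq0$ for all $s$. By the same reference, we can fix $v_0\in\cK$ for which all these inequalities are strict. In particular, no limit root is orthogonal to all of $V$.

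We write $\beta_k\to\xi$ if the $\beta_k$ are distinct positive roots and $\wh\beta_k$ tends to $\xi$. Their heights then tend to infinity, so for $\eta\in E$,
\begin{equation}\label{eq:limit}
\beta_k\to\xi\ \text{ and }\ \ip\xi\eta<0\qquad\Longrightarrow\qquad s_{\beta_k}\eta\text{ tends to }\xi.
\end{equation}
A divergent pair $\beta,\gamma$ generates an infinite dihedral group, whose roots we list with $\theta_1=\beta$ and $\theta_0=-\gamma$. As $j\to\infty$, we have $\theta_j\to\xi_+$ and $-\theta_{-j}\to\xi_-$ for limit roots $\xi_\pm$. These are strictly positive combinations of $\beta$ and $\gamma$, and $\beta+\gamma\in\cone\{\xi_+,\xi_-\}$. They coincide exactly when $\ip\beta\gamma=-1$.

Part (b) of the next lemma is close to a result of Caprace and Marquis on parabolic closures of pairs of reflections \cite{CM}.

\begin{lemma}\label{lem:pair}
\emph{(a)} The sum of any divergent pair has a translate in $\cK$.

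\emph{(b)} There is a divergent pair $\beta,\gamma$ such that $\ip{\beta+\gamma}\eta<0$ for all $\eta\in E$.
\end{lemma}

\begin{proof}
(a) Among the translates of the pair that consist of positive roots, choose $\beta,\gamma$ so that $v=\beta+\gamma$ has least height. If $\ip v{\alpha_s}>0$, then $\alpha_s\notin\{\beta,\gamma\}$, and applying $s$ lowers the height. Hence $v\in\cK$.

(b) Since $E$ spans $V$, some two limit roots have negative inner product, and roots near them are divergent. Choose a divergent pair with $v=\beta+\gamma\in\cK$ so that the support $J$ of $v$ is maximal. Suppose $J\neq S$, and take $s\notin J$ adjacent to $J$ in the Coxeter diagram. Put $\kappa=-\ip\beta\gamma$. The roots $\beta'=\gamma+2\kappa\beta$ and $\gamma'=\beta+2\kappa\gamma$ have support $J$, and $\ip{\beta'}{\gamma'}=3\kappa-4\kappa^3\leq-1$. By symmetry, assume $\ip{\beta'}{\alpha_s}\leq\ip{\gamma'}{\alpha_s}<0$. Then $\beta'$ and $s\gamma'$ are divergent, and their sum is $(1+2\kappa)v+c\alpha_s$ with $c>0$. Its product with $\alpha_s$ is $\ip{\beta'}{\alpha_s}-\ip{\gamma'}{\alpha_s}\leq0$, so it lies in $\cK$. This contradicts maximality. Hence every coordinate $v_s$ of $v$ is positive.

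Let $\eta=\sum_s x_sv_s\alpha_s\in E$. Certainly $\ip v\eta\leq0$. If equality holds, then $x_s\ip v{\alpha_s}=0$ for all $s$. Now
\[
0=\ip\eta\eta=\sum_sx_s^2v_s\ip v{\alpha_s}-\sum_{\{s,t\}}\ip{\alpha_s}{\alpha_t}v_sv_t(x_s-x_t)^2
\]
forces all $x_s$ to be equal. But then $v$ is orthogonal to $V$, contrary to $\ip v{v_0}<0$.
\end{proof}

Call $\xi\in E$ \dfn{regular} if $\ip\xi\eta<0$ for every other $\eta\in E$. The following lemma is a variant of the minimality and spanning theorems in \cite{DHR}.

\begin{lemma}\label{lem:contract}
Regular points are dense in $E$. Every finite subset of $E$ has a translate inside any given nonempty open subset of $E$. Every linear hyperplane meets $E$ in a nowhere dense set.
\end{lemma}

\begin{proof}
Take $\beta,\gamma$ as in \cref{lem:pair}(b). Their sum is not a multiple of a limit root, so $\xi_+\neq\xi_-$. The element $g=s_\beta s_\gamma$ scales $\xi_\pm$ by $\lambda^{\pm1}$ for some $\lambda>1$, and it fixes $\{\beta,\gamma\}^\perp$. Write $\eta\in E$ as $a\xi_++b\xi_-+\eta_0$ with $\eta_0\in\{\beta,\gamma\}^\perp$. Pairing with $\xi_-$ gives $a\geq0$. If $a=0$, the vectors $g^j\eta$ converge to $\eta_0$. As no limit root is orthogonal to $\beta+\gamma$, this forces $\eta_0=0$ and $\eta=\xi_-$. Thus $\xi_-$ and its translate $\xi_+$ are regular, and $g^j\eta$ tends to $\xi_+$ for all $\eta\neq\xi_-$. In particular, $E$ is infinite, since it has a third point.

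Each limit root has negative product with $\xi_+$ or $\xi_-$, so $W\xi_+$ is dense by \eqref{eq:limit}. Given a finite set $X$ and a nonempty open set $U$, choose $x,y\in W$ with $\xi_-\notin xX$ and $y\xi_+\in U$. Then $yg^jxX\subseteq U$ for large $j$. Taking $X$ to be a basis of $V$ proves the last claim.
\end{proof}

A limit root is \dfn{generic} if it is orthogonal to no root and to no limit root of a dihedral reflection subgroup. Generic points are dense by \cref{lem:contract} and the Baire category theorem.

\section{Biclosed Sets and Ascending Paths}\label{sec:ascending}

A \dfn{hemispace} is a closed set $H\subseteq\Phi$ that contains exactly one of $\pm\beta$ for each root $\beta$. A partition $\Phi^+=R\sqcup B$ is biclosed if and only if $H=R\cup-B$ is a hemispace: both conditions say that no three roots of $H$ satisfy a linear relation with positive coefficients. We call the roots in $H$ \dfn{red} and those in $-H$ \dfn{blue}. When $H$ varies, we write $R(H)$, $E_R(H)$, and so on.

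The hemispaces form a compact subset of $\{0,1\}^\Phi$ on which $W$ acts. Each $w$ changes the signs of only finitely many roots, so $E_R(wH)=wE_R(H)$. Any statement about red roots has a counterpart for blue roots, obtained by replacing $H$ with $-H$.

\begin{lemma}\label{lem:lean}
The sets $E_R$ and $\cone E_R$ lean toward every red root.
\end{lemma}

\begin{proof}
Let $\beta$ be red, let $\gamma_k\to\xi$ be red, and suppose $\ip\xi\beta<0$. For large $k$, the root $s_\beta\gamma_k$ is positive and lies in $\cone\{\gamma_k,\beta\}$. Hence $s_\beta\xi\in E_R$.

Now let $u$ be a nonnegative combination of points of $E_R$ with $\ip u\beta<0$. Reflect those terms that have negative product with $\beta$. This gives $u+c\beta\in\cone E_R$ with $c\geq-2\ip u\beta$, and $s_\beta u$ lies between $u$ and $u+c\beta$.
\end{proof}

\begin{lemma}\label{lem:nodivergent}
If $R$ contains no divergent pair and $\xi\in E_R$, then each root $\beta$ with $\ip\xi\beta>0$ is red.
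\end{lemma}

\begin{proof}
Suppose $-\beta$ is red, and let $\gamma_k\to\xi$ be red. For large $k$, the root $s_\beta\gamma_k$ is positive and red, and $\ip{\gamma_k}{s_\beta\gamma_k}=1-2\ip{\gamma_k}\beta^2\leq-1$. This is a contradiction.
\end{proof}

A path in the Cayley graph is \dfn{ascending} if it crosses only red roots. Such a path never crosses both $\beta$ and $-\beta$, so it is a geodesic. If the steps from $w$ to $ws$ and to $wt$ both ascend, then so do both alternating paths from $w$ in $wW_{\{s,t\}}$, until they meet.

A set $M\subseteq W$ is an \dfn{upper set} if $s_\beta w\in M$ whenever $w\in M$, the root $\beta$ is red, and $w\notin D(\beta)$. These are the upper sets of one of Dyer's twisted Bruhat orders \cite{Dyer92}. The next two lemmas hold for every Coxeter system of finite rank, and we will also apply them to $W_J$.

\begin{lemma}\label{lem:distance}
Let $\mu(w)$ be the distance from $w$ to a nonempty upper set $M$. If $\beta$ is red and $w\notin D(\beta)$, then $\mu(s_\beta w)\leq\mu(w)$. In particular, $\mu$ does not increase along ascending steps, and every step that decreases $\mu$ is ascending.
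\end{lemma}

\begin{proof}
Let $x\in M$ be nearest to $w$. If $x\notin D(\beta)$, then $s_\beta x\in M$. Otherwise the wall of $\beta$ separates $w$ from $x$, so $s_\beta w$ is closer to $x$ than $w$ is.
\end{proof}

\begin{lemma}\label{lem:sorting}
Let $w_k=s_1\cdots s_k$ be an infinite ascending path that uses every generator infinitely often, and let $M$ be a nonempty upper set. For each $x\in W$, we have $w_kx\in M$ for all large $k$.
\end{lemma}

\begin{proof}
Put $M_k=w_k^{-1}M=s_kM_{k-1}$. If $x\in M_{k-1}$ and $\ell(s_kx)>\ell(x)$, then $s_kx\in M_{k-1}$. So $M_k$ arises from $M_{k-1}$ by replacing some elements $x$ with shorter elements $s_kx$. The bounded sequence $\sum_{x\in M_k}(2n)^{-\ell(x)}$ is therefore nondecreasing. Each change in the membership of a fixed $x$ raises it by at least a fixed amount, so the sets $M_k$ converge pointwise. The limit is nonempty because the least length in $M_k$ never increases. It is stable under left multiplication by every generator, so it is $W$.
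\end{proof}

\begin{lemma}\label{lem:fire}
Let $J=S\setminus\{s\}$, and suppose $R\not\subseteq\Phi_J$. Then $P=\{w\in W_J:w\alpha_s\in H\}$ is a nonempty upper set in $W_J$. Moreover, there is an ascending path from $\id$ whose last step uses $s$.
\end{lemma}

\begin{proof}
If $w\in W_J$, $\beta\in\Phi_J$, and $w\notin D(\beta)$, then $\ip{w\alpha_s}\beta\leq0$. Hence $P$ is an upper set.

To see that $H$ meets $W_J\alpha_s$, we induct on the depth of a root $\gamma\in R\setminus\Phi_J$, for all $H$ at once. We may assume that $\alpha_s$ is blue. Choose $t$ with $\ip\gamma{\alpha_t}>0$. If $t\in J$, apply the induction hypothesis to $t\gamma\in tH$. If $t=s$, then $\gamma'=s\gamma$ is positive and red, so we are done unless $\gamma'\in\Phi_J$. In that case $\gamma=\gamma'+a\alpha_s$ with $a\geq1$ by (R1). Then
\[
s_{\gamma'}\alpha_s=\alpha_s+a\gamma'=a^{-1}\gamma+(a-a^{-1})\gamma'
\]
is a red root in $W_J\alpha_s$.

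A shortest path from $\id$ to $P$ is ascending by \cref{lem:distance}, and we can extend it by $s$.
\end{proof}

\section{Snakes and Traps}\label{sec:traps}

Given a hemispace $H$ and a chamber $y$, call a chamber $x$ \dfn{bad} if some root $x\alpha_s$ is blue and lies in $y\Phi^+$. The next lemma is the part of the snake construction in \cite[Section~4]{U3} that does not need planarity.

\begin{lemma}\label{lem:snake}
If $x\neq y$ is bad, then some geodesic from $y$ to $x$ is a concatenation of pieces of the following kind. Each piece starts at a chamber $x'$ and lies in a coset $x'W_{\{s,t\}}$, where $x'\alpha_s$ and $x'\alpha_t$ lie in $y\Phi^+$ and are not both red.
\end{lemma}

\begin{proof}
Translate so that $y=\id$. Let $x\alpha_s$ be positive and blue, and choose $t$ with $\ell(xt)<\ell(x)$. The shortest element $x'$ of $xW_{\{s,t\}}$ differs from $x$ and lies on a geodesic from $\id$ to $x$. The roots $x'\alpha_s$ and $x'\alpha_t$ are positive, and $x\alpha_s$ lies in their nonnegative span. So one of them is blue, and $x'$ is bad. Now induct on length.
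\end{proof}

Next we find a bottleneck through which these geodesics must pass. It is a form of the contraction property of the rank one elements of Caprace and Fujiwara \cite{CF}. Take $\beta,\gamma$ as in \cref{lem:pair}(b), with associated roots $\theta_j$ and limit roots $\xi_\pm$.

\begin{lemma}\label{lem:bottleneck}
For some $j\geq1$, every geodesic from $D(-\theta_{-j})$ to $D(\theta_j)$ contains a chamber of length at most $j$.
\end{lemma}

\begin{proof}
Suppose that for each $j$ there is such a geodesic with no chamber of length at most $j$. It runs from $D(\gamma)$ to $D(\beta)$, so it contains a chamber $z_j$ in neither half-space. Along a subsequence, geodesics from $\id$ to $z_j$ converge to an infinite ray. The set $N$ of roots crossed by this ray is biclosed, has no divergent pair, and omits $\beta$ and $\gamma$. Let $\eta$ be an accumulation point of $N$. By \cref{lem:nodivergent}, both $\ip\eta\beta$ and $\ip\eta\gamma$ are nonpositive. They are not both zero, so $\ip\eta{\xi_\pm}<0$.

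Choose $\delta\in N$ with $\ip\delta{\xi_\pm}<0$. For large $j$, the root $\delta$ is divergent from both $\theta_j$ and $-\theta_{-j}$. So for large $j$ in our subsequence, both ends of the $j$th geodesic lie outside $D(\delta)$, while $z_j\in D(\delta)$. This is impossible.
\end{proof}

\begin{definition}[Traps]
A finite set $F\subseteq\Phi$ is a \dfn{trap} with \dfn{shadow} $O\subseteq E$ if $O$ is nonempty and open, and $O\cap E_B(H)=\varnothing$ for every hemispace $H$ containing $F$.
\end{definition}

In this situation $wF$ is a trap with shadow $wO$. If $F$ is entirely blue, then $O\cap E_R=\varnothing$.

\begin{proposition}\label{prop:traps}
There are a trap $F$, with shadow $O=\{\xi\in E:\ip\xi\theta>0\}$ for some root $\theta$, and a constant $C$ with the following properties.
\begin{enumerate}
\item[(a)] Some translate of $F$ consists of positive roots of full support.
\item[(b)] For each $p\geq1$, there are $2^p$ translates of $F$ consisting of positive roots whose reflections have length at most $Cp$, such that any two roots from different translates are divergent.
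\end{enumerate}
\end{proposition}

\begin{proof}
Fix $j$ as in \cref{lem:bottleneck}, and put $\theta=\theta_j$ and $\theta'=-\theta_{-j}$. We have $\ip{\xi_+}\theta>0$ and $\ip{\xi_-}{\theta'}>0$. So $O$ is nonempty, and there is a generic $\zeta$ with $\ip\zeta{\theta'}>0$. Each coset of a subgroup $W_{\{s,t\}}$ contains a unique chamber $x'$ such that $x'\alpha_s$ and $x'\alpha_t$ both have negative product with $\zeta$. (When $m_{st}=\infty$, this uses the fact that $\zeta$ has negative product with the limit root of the coset.) Let $F$ consist of these pairs of roots, for the finitely many rank $2$ cosets containing a chamber of length at most $j$. If $y$ is the reflection in a positive root close enough to $\zeta$, then $F\subseteq y\Phi^+$ and $y\in D(\theta')$.

Suppose $F\subseteq H$ and some $x\in D(\theta)$ is bad. By \cref{lem:bottleneck}, some piece of the geodesic in \cref{lem:snake} lies in one of the cosets used to define $F$. Only one chamber $x'$ of this coset has $x'\alpha_s,x'\alpha_t\in y\Phi^+$, and these two roots belong to $F$. They are both red, a contradiction. So $D(\theta)$ contains no bad chamber. Now let $\rho_k\to\xi\in O$, and write $\rho_k=x\alpha_s$. For large $k$, we have $\rho_k\in y\Phi^+$, and (R4) gives $xs\in D(\rho_k)\subseteq D(\theta)$. As $\rho_k\neq\theta$, also $x\in D(\theta)$. Hence $\rho_k$ is red, and $F$ is a trap with shadow $O$.

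Translate $F$, $\theta$, and $\zeta$ by $y^{-1}$, so that $F\subseteq\Phi^+$. By \cref{lem:contract}, there are three distinct regular points near $\zeta$ that have full support and negative product with every root of $F$. Positive roots $\delta_1,\delta_2,\delta_3$ close to these points have full support, are pairwise divergent, and are divergent from every root of $F$. Put $t_i=s_{\delta_i}$. Then $t_1F$ satisfies (a).

The set $Y=W\setminus\bigcup_iD(\delta_i)$ contains $\id$ and contains $D(\phi)$ for all $\phi\in F$. If $u=t_{i_1}\cdots t_{i_p}$ has no two equal consecutive letters, then $uY\subseteq D(\delta_{i_1})$ by induction on $p$. Hence the sets $uY$ for different such words are disjoint from $Y$ and from each other. By (R4), the translates $uF$ satisfy (b).
\end{proof}

\section{Coloring the Limit Roots}\label{sec:coloring}

Fix $F$, $O$, $\theta$, and $C$ as in \cref{prop:traps}. Call a hemispace $H$ \dfn{thin} if $R(H)$ contains no divergent pair, or if $R(wH)\subseteq\Phi_J$ for some $w\in W$ and $J\subsetneq S$. The following proposition is the main step.

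\begin{proposition}\label{prop:key}
A hemispace that is not thin contains a translate of $F$.
\end{proposition}

\begin{proof}
Suppose $H$ is not thin and contains no translate of $F$. Build an infinite ascending path $w_k=s_1\cdots s_k$ as follows. Run through $S$ cyclically, and for the current generator $s$, append a shortest ascending path whose last step uses $s$. This is possible by \cref{lem:fire}. Put $H_k=w_k^{-1}H$, so that $\alpha_{s_k}\in H_{k-1}$ and $H_k=s_kH_{k-1}$.

\textbf{Step 1: Each translate of $F$ meets $H_k$ for all large $k$.} The sum of a red divergent pair lies in $\cone E_R$, and it has a translate $v\in\cK$ by \cref{lem:pair}(a). The set $M=\{x:xv\in\cone E_R\}$ is nonempty, and it is an upper set by \cref{lem:lean}. Fix $g\in W$. Since $v$ is a positive combination of at most two limit roots, \cref{lem:contract} gives $x$ with $\ip{xv}{g\theta}>0$. By \cref{lem:sorting}, we have $xv\in\cone E_R(H_k)$ for large $k$. Then $E_R(H_k)$ meets $gO$, so $gF$ is not entirely blue in $H_k$.

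\textbf{Step 2: The generators occur with bounded gaps.} Let $F'$ be the translate in \cref{prop:traps}(a). The hemispaces meeting $F'$ form a compact set, and the condition that a given finite path ascends is open. So, for these hemispaces, the paths in \cref{lem:fire} can be chosen with bounded length. By Step 1, there is an $L$ such that, from some point on, any $L$ consecutive letters $s_k$ include every generator.

\textbf{Step 3: The coloring becomes almost invariant.} Fix $r\geq1$, and set
\[
\Psi_k=\sum_{\gamma\in R(H_k)}\max\{0,\,r+1-\dep(\gamma)\}.
\]
Passing from $H_{k-1}$ to $H_k$ turns $\alpha_{s_k}$ from red to blue, and it exchanges the colors of $\gamma$ and $s_k\gamma$ for every other positive root $\gamma$. If these two colors differ, then the deeper root is the red one in $H_{k-1}$, because it lies in the nonnegative span of the other root and $\alpha_{s_k}$. Let $b_k$ be the number of such bicolored pairs whose shallower member has depth at most $r$. Then
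\[
\Psi_k-\Psi_{k-1}=b_k-r.
\]
Since $\Psi_k$ is bounded, there are arbitrarily late windows of $L$ consecutive steps over which the sum of the $b_k$ is at most $2rL$. At most $(4r+1)L$ positive roots of depth at most $r$ change color during such a window.

Let $H'$ be the hemispace at the start of the window. Say that $w$ \dfn{recolors} $\gamma$ if $\gamma$ and $w\gamma$ have different colors in $H'$. Suppose a generator $s$ recolors a positive root $\gamma\neq\alpha_s$ of depth less than $r$. Then $\gamma$ or $s\gamma$ changes color during the window, at the latest when the letter $s$ occurs. So each generator recolors $O(r)$ roots of depth less than $r$. It follows that
\begin{equation}\label{eq:recolor}
\text{an element of length at most $l$ recolors $O(lr)$ roots of depth at most $r-l$,}
\end{equation}
where the implied constant depends only on $L$.

\textbf{Step 4: Counting traps.} Let $m=2^p$, and let $F_1,\dots,F_m$ be the translates in \cref{prop:traps}(b). Their roots have depth at most $Cp$. Apply Step 3 with $r=2Cp$ and $l=Cp$, where we take $C$ to be an integer. By Step 1, we may choose the window so late that each $F_i$ has a root $\rho_i$ that is red in $H'$. By assumption, each $F_i$ also has a blue root $\beta_i$.

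For $i\neq j$, put $\kappa=-\ip{\rho_i}{\beta_j}\geq1$. The root $s_{\rho_i}\beta_j=\beta_j+2\kappa\rho_i$ lies in the nonnegative span of $\rho_i$ and $s_{\beta_j}\rho_i=\rho_i+2\kappa\beta_j$. Hence either $s_{\beta_j}$ recolors $\rho_i$, or $s_{\rho_i}$ recolors $\beta_j$. The $2m$ chosen roots are distinct, so \eqref{eq:recolor} gives $m(m-1)\leq2m\cdot O(p^2)$. This is false for large $p$.
\end{proof}

\begin{corollary}\label{cor:dense}
For every biclosed set $R$, the set $E_R\cap E_B$ is nowhere dense in $E$.
\end{corollary}

\begin{proof}
We first check that every hemispace $H$ has a monochromatic translate of $F$. By \cref{prop:key}, we may assume $H$ is thin. If $R$ has no divergent pair, then one of the two traps in \cref{prop:traps}(b) with $p=1$ is blue. If $R(wH)\subseteq\Phi_J$ with $J\neq S$, then the trap in \cref{prop:traps}(a) is blue in $wH$.

By compactness, there are $g_1,\dots,g_q\in W$ such that in every hemispace some $g_iF$ is monochromatic. Let $U\subseteq E$ be nonempty and open, and pick $\xi\in O$. By \cref{lem:contract}, there is a $g$ with $gg_i\xi\in U$ for all $i$. Some $gg_iF$ is monochromatic in $H$, and then $gg_i\xi\notin E_R\cap E_B$. So the closed set $E_R\cap E_B$ does not contain $U$.
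\end{proof}

\begin{corollary}\label{cor:support}
If $E_R$ has empty interior, then $R$ is weakly separated by the kernel of a functional $f$ with $f\leq0$ on $E$.
\end{corollary}

\begin{proof}
The shadow of a red trap would lie in $E_R$, so $H$ is thin by \cref{prop:key}. Suppose $R(wH)\subseteq\Phi_J$ and $s\notin J$. Then we can take $-f(v)$ to be the $\alpha_s$-coordinate of $wv$. By (R5), this case includes finite $R$. In the remaining case, $R$ is infinite and has no divergent pair. By \cref{lem:nodivergent}, we can take $f=\ip\xi\cdot$ for any $\xi\in E_R$.
\end{proof}

\section{Caps and Biclosed Sets}\label{sec:caps}

The converse part of \cref{thm:main} rests on the fact that a cap behaves like a linear functional on each rank $2$ subsystem.

\begin{lemma}\label{lem:three}
Suppose a cap $\Omega$ leans toward three roots that satisfy a linear relation with positive coefficients. Then all three lie in $\Phi_\Omega$.
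\end{lemma}

\begin{proof}
Let $G$ be the dihedral group of the plane containing the three roots. Suppose first that $G$ is finite. For $\xi\in E$, let $u$ be the sum of the unrescaled vectors $g\xi$ over those $g\in G$ with $g\xi\in\Omega$. Let $\rho$ be one of the three roots. Pairing $g$ with $s_\rho g$ shows that $\ip u\rho\geq0$, with equality only if $s_\rho$ preserves $\Omega\cap G\xi$. The linear relation forces equality for all three roots and all $\xi$.

Now suppose $G$ is infinite, with roots $\pm\theta_j$. Call $j$ \dfn{right} if $\Omega$ leans toward $\theta_j$, \dfn{left} if it leans toward $-\theta_j$, and \dfn{neutral} if both hold. Relabeling $\theta_j$ as $-\theta_{1-j}$ exchanges left and right. So we may assume the three roots are $\theta_a,-\theta_b,\theta_c$ with $a<b<c$.

Each generic $\xi$ has a position $x\in\ZZ+\frac12$, determined by the condition that $\ip\xi{\theta_j}>0$ exactly when $j<x$. The reflection $s_{\theta_j}$ changes the position to $2j-x$, so the position identifies $G\xi$ with $\ZZ+\frac12$. Let $\chi$ be the indicator function of $\Omega$ on this orbit. For $x>b$, the three leaning conditions give
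\[
\chi(x)\leq\chi(2b-x)\leq\chi(x+2(c-b))\qquad\text{and}\qquad\chi(x+2(b-a))\leq\chi(2a-x)\leq\chi(x).
\]
Iterate both inequalities until they reach $x+2(b-a)(c-b)$. We see that equality holds throughout, so $\chi(x)=\chi(2b-x)$. Thus $\Omega$ and $s_{\theta_b}\Omega$ have the same generic points. Each is the interior of its closure, so they are equal. We have shown that the middle term of any pattern right--left--right is neutral. By symmetry, the same holds for left--right--left.

In particular, $b$ is neutral. Suppose $c$ is not. Then no $j>c$ is left, so all such $j$ are right and not neutral. Reflecting $a$ in $b$ shows that $2b-a$ is left, and it is neutral because it lies between two right indices. But two neutral reflections generate a translation preserving $\Omega$, so there are arbitrarily large neutral indices. This contradiction shows that $c$ is neutral. Then the neutral indices are unbounded in both directions, and $a$, which lies between two of them, is neutral too.
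\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
The first assertion is \cref{cor:dense}. If $E_R$ or $E_B$ has empty interior, then (1) holds by \cref{cor:support}. Otherwise, let $\Omega$ be the interior of $E_R$. It is nonempty and is the interior of its closure. It differs from $E$ by \cref{cor:dense}, and it leans toward every red root by \cref{lem:lean}. So (2) holds.

Now let $\Omega$ be any cap that weakly separates $R$. Let $\beta_k\to\xi\in\Omega$, and choose a regular point $\eta\notin\overline\Omega$. For large $k$, we have $s_{\beta_k}\eta\in\Omega$ by \eqref{eq:limit}, and $\ip{s_{\beta_k}\eta}{\beta_k}>0$. So $\Omega$ does not lean toward $-\beta_k$, and $\beta_k$ is red. Hence $\Omega\cap E_B=\varnothing$. The set $\Omega'=E\setminus\overline\Omega$ is a cap that weakly separates $B$, so likewise $\Omega'\cap E_R=\varnothing$. Since $E=E_R\cup E_B$, we get $E_R=\overline\Omega$ and $E_B=\overline{\Omega'}=E\setminus\Omega$. This proves uniqueness. It also shows that (1) and (2) are exclusive: under (1), either $E_R$ or $E_B$ lies in a hyperplane and is nowhere dense by \cref{lem:contract}.

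Finally, a cap $\Omega$ determines the colors of all roots outside $\Phi_\Omega$, so the map $R\mapsto R\cap\Phi_\Omega$ is injective. Given a biclosed subset $R_0$ of $\Phi_\Omega^+$, color $\Phi_\Omega$ according to $R_0$, and color any other root red if $\Omega$ leans toward it. By \cref{lem:three}, three red roots satisfying a positive linear relation would lie in $\Phi_\Omega$, which is impossible since $R_0$ is biclosed. So the red roots form a hemispace, and the map is surjective.
\end{proof}

\section{Connectedness and Rank 3}\label{sec:connected}

We draw the Cayley graph with straight edges, placing the chamber $w$ at the point $\wh{wv_0}$. If a path from $w$ to $z$ crosses the roots $\beta_1,\dots,\beta_k$, then
\begin{equation}\label{eq:orbit}
zv_0=wv_0+\sum_{i=1}^kc_i\beta_i,
\end{equation}
where each $c_i$ is one of the positive numbers $-2\ip{v_0}{\alpha_s}$.

\begin{proof}[Proof of \cref{thm:connected}]
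By \cref{thm:main}, we have $\overline\Omega=E_R$ for some biclosed set $R$. Let $I$ be the set of isotropic points of $\conv(E_R)$. Since $R$ is infinite, \cref{lem:fire} shows that every ascending path can be extended. Let $\Gamma_m(w)$ be the closure of the union of all edges that occur after the first $m$ steps of an ascending path from $w$.

We claim that $\Gamma_m(w)$ is connected. This is clear for $m=0$. For $m>0$, it is the union of the sets $\Gamma_{m-1}(ws)$ over the ascending steps from $w$. Any two of these, say for $s$ and $t$, intersect. Indeed, if $m_{st}<\infty$, then the two alternating ascending paths from $w$ meet. If $m_{st}=\infty$, then both converge to the rescaling of $w(\alpha_s+\alpha_t)$. The claim follows by induction.

Thus $A(w)=\bigcap_m\Gamma_m(w)$ is nonempty, compact, and connected. We have $A(ws)\subseteq A(w)$ for each ascending step, so $A=\bigcup_wA(w)$ is connected. The roots crossed by an ascending path from $w$ are distinct and red, and at most $\ell(w)$ of them are negative. So \eqref{eq:orbit} gives $A(w)\subseteq\conv(E_R)$. Moreover, $\ip{zv_0}{z'v_0}$ is bounded for equal or adjacent chambers $z,z'$, while the heights tend to infinity. Hence $A\subseteq I$.

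Let $\xi\in\Omega$ be regular. Choose $\beta_j\to\xi$ and $x_j\in D(\beta_j)$. Along a subsequence, geodesics from $\id$ to $x_j$ converge to a ray. If this ray crosses $\delta$, then $D(\delta)$ meets $D(\beta_j)$ for infinitely many $j$, so $\ip\delta\xi\geq0$ by (R4). By regularity, the crossed roots accumulate only at $\xi$. Since $\xi\notin E_B$, the ray is eventually ascending, and it converges to $\xi$ by \eqref{eq:orbit}. Thus $\xi\in A$, and so $E_R\subseteq\overline A\subseteq I$. Each point of $I$ is a convex combination of pairwise orthogonal points of $E_R$, so a segment in $I$ joins it to $E_R$. Therefore $I$ is connected.

In signature $(n-1,1)$, distinct limit roots are not orthogonal, so $I=\overline\Omega$. The same argument applies to the cap $E\setminus\overline\Omega$, whose closure is $E\setminus\Omega$.

If $n=3$, then the signature is $(2,1)$ and $E$ is the whole isotropic ellipse \cite[Theorem~4.4]{DHR}. So $\Omega$ is an arc $\{\xi\in E:f(\xi)>0\}$, and $f$ is unique up to a positive scalar. If $\beta$ is red and $f(\beta)<0$, then $\Omega$ leans toward both $\pm\beta$. This gives $f\circ s_\beta=f$, which is absurd. So in both cases of \cref{thm:main}, the set $R$ has a weakly separating hyperplane. The rescaled roots on this hyperplane are collinear, and the red ones form an initial or final segment. Hence $R$ is weakly separable.
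\end{proof}

As in \cite{U3,Rank3}, the lattice property in rank $3$ now follows from \cite[Corollary~2.36]{Labbe}.

\section{Hyperbolic Simplex Groups}\label{sec:simplex}

In this section, $W$ is the reflection group of a simplex of finite volume in $\HH^d$, where $d=n-1\geq3$. Then every $m_{st}$ is finite, and $E=\partial\HH^d$ \cite[Theorem~4.4]{DHR}. The stabilizer of an ideal vertex of the simplex is an irreducible affine group $W_J$ with $|J|=n-1$. In case (1) of \cref{thm:main}, one of $E_R$ and $E_B$ has at most one point.

A proper subdomain $U$ of $\RR^{d-1}$ is \dfn{$K$-uniform} if any two points $\xi,\eta\in U$ are joined by a path of length at most $K|\xi-\eta|$ with the following property: each point $z$ on the path divides it into two parts, the shorter of which has length at most $K\operatorname{dist}(z,\partial U)$. We regard a cap as a subset of $\RR^{d-1}$ by using an upper half-space model in which $\infty$ is any point outside the cap. A simply connected $K$-uniform domain in the plane is a quasidisk, with constant depending only on $K$ \cite{MS,GH}. We will prove uniformity by examining blow-ups, a method used by V\"ais\"al\"a \cite{Vaisala}.

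\begin{lemma}\label{lem:push}
Let $M$ be an upper set in a Coxeter system of finite rank with all $m_{st}$ finite. Suppose a path has both ends in $M$ and stays within distance $m$ of $M$. Then its ends are joined by a path in $M$ that stays within distance $O(m)$ of the original path.
\end{lemma}

\begin{proof}
Let $\mu$ be as in \cref{lem:distance}. It suffices to lower the maximum $m>0$ of $\mu$ on the path by $1$, while moving the path a bounded distance. If $\mu(w)=m$, call a neighbor $ws$ \dfn{good} if $\mu(ws)=m-1$. Good neighbors exist, and the steps to them ascend. Two good neighbors $ws$ and $wt$ are joined by the rest of the polygon $wW_{\{s,t\}}$, on which $\mu<m$.

Suppose the step from $w$ to $wt$ ascends, $\mu(w)=\mu(wt)=m$, and $ws$ is good. Applying \cref{lem:distance} to the reflection in $w\alpha_t$ gives $\mu(wts)\leq\mu(ws)$. So $wts$ is a good neighbor of $wt$, and it is joined to $ws$ by a part of the same polygon on which $\mu<m$. Together, these two constructions bypass each maximal run of the path on which $\mu=m$.
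\end{proof}

\begin{lemma}\label{lem:capconnected}
Every cap is connected.
\end{lemma}

\begin{proof}
Write $\Omega=E\setminus E_B$, and let $Q\subseteq\HH^d$ be the hyperbolic convex hull of $E_B$. It leans toward every blue root by \cref{lem:lean}. Let $M$ be the set of chambers whose distance from $Q$ exceeds the length of every edge of the Cayley graph. The reflection argument in \cref{lem:distance}, applied to hyperbolic distance, shows that $M$ is an upper set. By \cref{lem:push}, it spans a connected subgraph, which is disjoint from $Q$.

Send each $q\in\HH^d\setminus Q$ to the endpoint of the ray that starts at the point of $Q$ nearest to $q$ and passes through $q$. This is a continuous map to $\Omega$, and it extends continuously by the identity on $\Omega$. Each point of $\Omega$ is a limit of chambers in $M$. So the image of our subgraph is a dense connected subset of $\Omega$.
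\end{proof}

\begin{lemma}\label{lem:usc}
If $H_k$ converges to $H$ and $\xi_k\in E_B(H_k)$ converges to $\xi$, then $\xi\in E_B(H)$.
\end{lemma}

\begin{proof}
Suppose not. The positive roots in $\xi^\perp$ can accumulate only at $\xi$, so finitely many of them are blue. By (R5), there is a chamber $y$ with $H\cap\xi^\perp=y\Phi^+\cap\xi^\perp$. Choose roots $\rho_k=x_k\alpha_{s_k}\notin H_k$ with $\rho_k\to\xi$. For large $k$, the chamber $x_k$ is bad for $H_k$ and $y$. Since $\ip{x_kv_0}{\rho_k}$ is bounded, the chambers $x_k$ converge to $\xi$.

\cref{lem:snake} gives geodesics from $y$ to $x_k$ on which bad chambers occur with bounded gaps. A subsequence converges to a ray with infinitely many chambers that are bad for $H$. Each root $\delta$ crossed by this ray has $x_k\in D(\delta)$ for infinitely many $k$, so $\ip\xi\delta\geq0$. Hence the crossed roots accumulate only at $\xi$, and the ray converges to $\xi$ by \eqref{eq:orbit}.

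We thus have blue roots $z\alpha_s\in y\Phi^+$ for infinitely many chambers $z$ converging to $\xi$, and the products $\ip{zv_0}{z\alpha_s}$ are bounded. A root occurring infinitely often would lie in $\xi^\perp$, contrary to the choice of $y$. So infinitely many different roots occur. All but finitely many are positive, and they accumulate at $\xi$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:blowup}
Let $H_k$ be hemispaces that are weakly separated by caps, and let $g_k$ be isometries of $\HH^d$. Suppose $g_kE_R(H_k)$ and $g_kE_B(H_k)$ have Hausdorff limits $K_R$ and $K_B$. Then $U=E\setminus K_B$ is connected, and it is nonempty if $K_R$ has more than one point.
\end{proposition}

\begin{proof}
We pass to subsequences freely. Fix $o\in\HH^d$. Translating the $H_k$ by elements of $W$, we may assume the points $g_k^{-1}o$ lie in the fundamental simplex and converge in its closure. Composing the $g_k$ with a convergent sequence of isometries does not affect the statement.

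\textbf{Case 1: The limit lies in $\HH^d$.} We may assume that each $g_k$ is the identity and that $H_k$ converges to some $H$. By \cref{lem:usc}, we have $K_R\subseteq E_R$ and $K_B\subseteq E_B$, while $K_R\cup K_B=E$. If $H$ has a cap $\Omega$, this forces $U=\Omega$, and \cref{lem:capconnected} applies. Otherwise $K_R$ or $K_B$ is a single point, and the claim is clear.

\textbf{Case 2: The limit is an ideal vertex.} Place this vertex at $\infty$. Its stabilizer $W_J$, where $J=S\setminus\{s\}$, acts on $\RR^{d-1}$ as an affine reflection group. We may assume $g_k$ is the dilation by $1/h_k$, where $h_k\to\infty$.

Take two finite points of $U$, at distance more than $2\varepsilon$ from $K_B$. The elements of $W_J$ whose alcoves have center at distance more than $\varepsilon h_k$ from $E_B(H_k)$ form an upper set, again by the reflection argument. For large $k$, this set contains the alcoves of the preimages of our two points under $g_k$. By \cref{lem:push}, it contains a path between these alcoves of diameter $O(h_k)$. A Hausdorff limit of the rescaled paths joins the two points in $U$. Hence $U$ is connected.

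Now suppose $K_R$ has more than one point and $K_B=E$. By \cref{thm:connected}, the set $K_R$ is connected and hence infinite. Give each wall of $W_J$ the normal direction pointing to the positive side of its red root. The walls fall into finitely many parallel classes, and by (R3) this direction switches at most once in each class. After rescaling, the hyperplanes where switches occur converge or escape to infinity. Choose a finite point $p\in K_R$ that is not a vertex of the resulting finite arrangement. The normals of the limit hyperplanes through $p$ lie in a proper subspace. The normals of the remaining classes span $\RR^{d-1}$, because the roots of an irreducible finite root system that lie off a hyperplane span an invariant subspace.

So there are $d-1$ classes with independent normals whose directions are constant on the ball of radius $\varepsilon h_k$ about $h_kp$, for some $\varepsilon>0$. For the $i$th class, let $\tau_i$ be the translation vector in this direction given by the reflections in two consecutive walls. We may assume $\tau_i$ does not depend on $k$. Away from the boundary of the ball, two applications of \cref{lem:lean} show that adding $\tau_i$ preserves $E_R(H_k)$ and subtracting $\tau_i$ preserves $E_B(H_k)$.

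Fix a small $\varepsilon'>0$. There is a point of $E_R(H_k)$ within $o(h_k)$ of $h_kp$. Since $K_B=E$, there is a point of $E_B(H_k)$ within $o(h_k)$ of $h_k(p+\varepsilon'\sum_i\tau_i)$. These are opposite corners of a parallelepiped whose inradius tends to infinity. Inside it, each of $E_R(H_k)$ and $E_B(H_k)$ contains all points of a coset of the lattice $\Lambda=\sum_i\ZZ\tau_i$. Recenter by elements of $\Lambda$ and pass to a limit $H$. By \cref{lem:usc}, each of $E_R(H)$ and $E_B(H)$ contains an entire coset of $\Lambda$. Moreover, our $d-1$ classes have constant directions for $H$.

The last property means that the red directions cannot all point toward one alcove. So every chamber of $W_J$ has an ascending step in $W_J$, and there is an infinite ascending path $(w_k)$ in $W_J$. It uses each element of $J$ infinitely often, since the proper parabolic subgroups of $W_J$ are finite. As $R(H)\not\subseteq\Phi_J$, \cref{lem:fire,lem:sorting} show that any limit $H'$ of the hemispaces $w_k^{-1}H$ contains $W_J\alpha_s$. By \cref{lem:fire} applied to $-H'$, we get $B(H')\subseteq\Phi_J$, so $E_B(H')\subseteq\{\infty\}$. But all the sets $w_k^{-1}E_B(H)$ meet a fixed bounded subset of $\RR^{d-1}$. This contradicts \cref{lem:usc}.
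\end{proof}

\begin{proof}[Proof of \cref{thm:quasi}]
Write $\Omega=E\setminus E_B$. For $q\in\HH^d$, let $Z_c(q)$ be the set of points of $E$ whose visual angle from $E_B$, as seen from $q$, is at least $c$. The following statements hold with constants independent of $\Omega$ and $q$.
\begin{enumerate}
\item[(i)] There is a $c>0$ such that $Z_c(q)\neq\varnothing$ whenever $q$ lies on a geodesic with both ends in $\Omega$.
\item[(ii)] For each $c>0$, there is a $c'>0$ such that $Z_c(q)$ lies in one component of $Z_{c'}(q)$.
\end{enumerate}
Indeed, given a sequence of counterexamples, move $q$ to $o$ by isometries and pass to Hausdorff limits. A failure of (i) gives $U=\varnothing$ with two antipodal points in $K_R$. A failure of (ii) gives two points of $U$ that no path in $U$ joins. Both contradict \cref{prop:blowup}.

Place a point of $E_B$ at $\infty$, and let $\xi,\eta\in\Omega$ be distinct. Take points $q_i=(p_i,h_i)$, for $i\in\ZZ$, at unit spacing on the geodesic from $\xi$ to $\eta$, so that $h_i=|\xi-\eta|/(2\cosh i)$. Choose $z_i\in Z_c(q_i)$ using (i). Moving the viewpoint a unit distance changes visual angles by a factor less than $3$. So (ii), applied to $c/3$, puts $z_i$ and $z_{i+1}$ in one component of some $Z_{c'}(q_i)$.

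Because $\infty\in E_B$, this component lies within Euclidean distance $C'h_i$ of $p_i$ and at distance at least $h_i/C'$ from $E_B$, where $C'$ depends only on $W$. Covering it by boundedly many small cubes, we get a path from $z_i$ to $z_{i+1}$ of length $O(h_i)$ that stays at distance at least $h_i/(2C')$ from $E_B$. The concatenation of these paths runs from $\xi$ to $\eta$. Since $h_i$ decays geometrically in both directions, its length is $O(|\xi-\eta|)$, and its length from the $i$th piece to the nearer end is $O(h_i)$. Hence $\Omega$ is uniform.

If $d=3$, then $\Omega$ is simply connected, because its complement in the sphere is connected by \cref{thm:connected}. It is therefore a quasidisk, with boundary $E_R\cap E_B$.
\end{proof}

\section{Why Hyperplanes Do Not Suffice}\label{sec:linear}

We close by showing that the caps in \cref{thm:main} cannot be replaced with half-spaces. The construction deforms the representation; Dyer and Wang \cite{DW} also use deformations to change weak separability in rank $4$.

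\begin{proposition}\label{prop:example}
Let $S=\{s_1,s_2,s_3,s_4\}$, with indices taken modulo $4$. Suppose $m_{i,i+1}\geq3$ for all $i$, with strict inequality for some $i$. Then some biclosed set has no weakly separating hyperplane.
\end{proposition}

\begin{proof}
Following Vinberg \cite{Vinberg}, let $W$ act on a space with basis $\alpha'_1,\dots,\alpha'_4$ by $s_i\alpha'_i=-\alpha'_i$ and $s_i\alpha'_j=\alpha'_j+a_{ij}\alpha'_i$. Here $a_{ij}\geq0$ and $a_{ij}a_{ji}=4\cos^2(\pi/m_{ij})$, with both numbers zero if $m_{ij}=2$. We choose $a_{i,i+1}=\frac12$. The vector $w\alpha'_i$ has nonnegative coordinates if $\ell(ws_i)>\ell(w)$, and nonpositive coordinates otherwise. Thus $w\alpha_i\mapsto w\alpha'_i$ identifies the roots of the two representations up to positive scalars.

Three pairwise nonproportional roots of a dihedral reflection subgroup are coplanar in both representations. The signs in the linear relation among them also agree: up to an overall sign, they form the only sign pattern on these roots that no chamber realizes. So a functional $f'$ that vanishes on no root of the new representation defines a hemispace. Choose $f'(\alpha'_i)$ close to $(-1)^i$. Then the simple roots alternate in color, and $s_i\alpha_{i+1}$ has the same color as $\alpha_{i+1}$.

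If a functional $f$ on $V$ is nonnegative on this hemispace, then
\[
|f(\alpha_{i+1})|\geq2\cos(\pi/m_{i,i+1})\,|f(\alpha_i)|
\]
for all $i$. The product of the four factors exceeds $1$, so $f=0$.
\end{proof}

This applies to the universal Coxeter group $U_4$. It also applies to the compact tetrahedral group whose diagram is a cycle with labels $3,3,3,4$. For that group, the last paragraph of the proof of \cref{thm:connected} shows that a round cap would give a weakly separating hyperplane. So the resulting biclosed set is bounded by a quasicircle that is not a circle.

\end{document}
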